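\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The first two Bass numbers]
{The first two Bass numbers of a Cohen-Macaulay ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bass number, canonical module, Loewy length, trivial extension}
\subjclass[2020]{13D02, 13H10}

\begin{abstract}
We prove an inequality between the type $a$ of a non-Gorenstein
Cohen-Macaulay ring, its next Bass number $b$, and the Loewy length
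$n$ of an artinian reduction, and we find all cases of equality. We
also show that $b>a$ whenever $n\leqslant \pi a/2-1$. This answers a
question of Jorgensen and Leuschke for such rings, though not in
general.
\end{abstract}

\maketitle

\section{Introduction}

The Bass numbers of a Cohen-Macaulay local ring measure how far the
ring is from being Gorenstein. The first one which is not zero is the
type, $a$. The next one, $b$, vanishes precisely for Gorenstein rings.
If there is a canonical module, then $a$ counts its generators and $b$
its relations.

Jorgensen and Leuschke \cite[question 2.6]{JL} asked if $b>a$ holds
for every Cohen-Macaulay ring which is not Gorenstein, and proved this
in codimension two. Positive answers have followed for Golod rings,
fiber products, Teter rings, and rings with radical cube zero in
\cite{CSV}, in codimension three in \cite{Av}, and in further cases in
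\cite{LM}.

Recently, Kimura \cite{Ki} gave a positive answer for generically
Gorenstein rings and deduced one for quotients by monomial ideals. The
other question of \cite{JL}, on exponential growth, has been settled
by Lyle \cite{Ly}. These results do not decide whether $b>a$ holds
for artinian rings at large.

Here we give a lower bound on $b$ which needs no structural
hypothesis. It depends only on $a$ and on an exponent $n$ for which
the $n$'th power of the maximal ideal lies in a parameter ideal.

The main result is theorem \ref{thm:main}. It shows that a
non-Gorenstein ring has $b>a$ as soon as
\begin{equation}
\label{equ:sine}
  2a\sin\frac{\pi}{4n+2}>1,
\end{equation}
and in particular if $n\leqslant \pi a/2-1$. It also shows that $b>a$
always implies
\begin{equation}
\label{equ:main}
  (b-a+1)\sum_{i=0}^{n-1}
  U_i\left(\frac{a^2+b^2-1}{2ab}\right)\geqslant ab,
\end{equation}
where the $U_i$ are the Chebyshev polynomials of the second kind.
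Equality holds for exactly two families of artinian rings: those with
radical square zero, and the quotients of two-dimensional regular
local rings by powers of the maximal ideal. One consequence is that
$n<a$ forces $b\geqslant a+2$, and this fails for $n=a$.

This falls short of a full answer to Jorgensen and Leuschke. We do not
exclude $b=a$ when the Loewy length is large compared to the type.

The proof filters the injective hull of the residue field and gives
the ring the induced filtration by colon ideals. A presentation of the
hull then yields two families of length inequalities. The first is of
the filtered Golod-Shafarevich kind, cf.\ \cite{Vi}; for length
estimates on Betti numbers, see also \cite{GP} and \cite[lem.\
2.1]{JL}. The second comes from the transposed presentation, and the
theorem results from playing the two against each other. A trivial
extension carries the bounds over to every module over an artinian
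ring whose endomorphism ring is the ring itself, see theorem
\ref{thm:closed}.

Section \ref{sec:defs} has the definitions and a numerical lemma.
Section \ref{sec:extension} treats the trivial extension, and section
\ref{sec:lengths} the filtrations. The theorems are proved in section
\ref{sec:Bass}.

\begin{Setup}
We let $A$ denote a commutative noetherian local ring with maximal
ideal $\m$ and residue field $k$. The injective hull of $k$ is $E$,
and $M^{\vee}=\Hom_A(M,E)$. Length is denoted by $\ell$, Betti numbers
by $\beta_i^A$, and $\mu^i(A)=\dim_k\Ext^i_A(k,A)$. The letter $n$ is
a positive integer.

For artinian $A$ we use these facts from Matlis duality, see
\cite[chap.\ 3]{BH}: $\ell(E)=\ell(A)$, the homothety
$A\rightarrow\Hom_A(E,E)$ is bijective, and $\mu^i(A)=\beta_i^A(E)$.
\end{Setup}

\section{Closed modules and Chebyshev numbers}
\label{sec:defs}

\begin{Definition}
Let $A$ be artinian. A finitely generated $A$-module $C$ is called
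closed if the homothety $A\rightarrow\Hom_A(C,C)$ is bijective.
\end{Definition}

The term is borrowed from the closed ideals of \cite{BV}. Examples
are $E$ and, more generally, all semidualizing modules. No vanishing
of $\Ext$ is required.

\begin{Definition}
\label{def:u}
For integers $b\geqslant a\geqslant 1$, set
\[
  \tau=\frac{a^2+b^2-1}{ab},\qquad
  u_{-1}=0,\qquad u_0=1,\qquad u_{i+1}=\tau u_i-u_{i-1}.
\]
Thus $u_i=U_i(\tau/2)$ is the $i$'th term of the sum in
\eqref{equ:main}.
\end{Definition}

\begin{Lemma}
\label{lem:numbers}
Let $b\geqslant a\geqslant 1$.
\begin{enumerate}
\item If $b>a$, then $\tau\geqslant 2$ and
      $0=u_{-1}<u_0<u_1<\cdots$. If $b=a+1$, then $\tau=2$ and
      $u_i=i+1$.
\item If $b=a$ and \eqref{equ:sine} holds, then
      $0=u_{-1}<u_0<\cdots<u_n$ and
      \[
        u_0+\cdots+u_{n-1}<a^2.
      \]
\item If $n\leqslant \pi a/2-1$, then \eqref{equ:sine} holds.
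\end{enumerate}
\end{Lemma}

\begin{proof}
Write $v_i=u_i-u_{i-1}$ for $i\geqslant 0$. Then $v_0=1$ and
\begin{equation}
\label{equ:v}
  v_{i+1}-v_i=(\tau-2)u_i.
\end{equation}

\medskip\noindent
(1) We have $\tau-2=((b-a)^2-1)/(ab)$, so the claims follow from
\eqref{equ:v} by induction.

\medskip\noindent
(2) Choose $0<\theta\leqslant\pi/6$ with $\sin\theta=1/(2a)$. Then
$\tau=2-1/a^2=2\cos 2\theta$. The $v_i$ satisfy the same recursion as
the $u_i$, with $v_0=1$ and $v_1=2\cos 2\theta-1$, whence
\[
  v_i=\frac{\cos((2i+1)\theta)}{\cos\theta}.
\]
Condition \eqref{equ:sine} means $(2n+1)\theta<\pi/2$, so
$v_0,\ldots,v_n$ are positive. Summing \eqref{equ:v} over
$0\leqslant i\leqslant n-1$ gives
\[
  u_0+\cdots+u_{n-1}=a^2(1-v_n)<a^2.
\]

\medskip\noindent
(3) Set $t=1/(2a-2/\pi)$. The hypothesis gives
$0<t\leqslant\pi/(4n+2)<1$, so
\[
  2a\sin\frac{\pi}{4n+2}
  \geqslant 2at\Big(1-\frac{t^2}{6}\Big)
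  =\Big(1+\frac{2t}{\pi}\Big)\Big(1-\frac{t^2}{6}\Big)>1.
  \qedhere
\]
\end{proof}

\section{Lemmas on the ring $A\ltimes C^{\vee}$}
\label{sec:extension}

For an $A$-module $N$, the trivial extension $A\ltimes N$ is
$A\oplus N$ with product $(s,f)(t,g)=(st,sg+tf)$. For $C=A$, the next
lemma says that $A\ltimes E$ is Gorenstein, which goes back to
\cite{Fo} and \cite{Re}. The proof uses the coinduced injective
$\Hom_A(A\ltimes N,E)$, as in \cite[sec.\ 3]{HJ}.

\begin{Lemma}
\label{lem:hull}
Let $A$ be artinian, let $C$ be a closed $A$-module, and set
$B=A\ltimes C^{\vee}$. Then $B\otimes_A C$ is the injective hull of
the residue field of $B$.
\end{Lemma}

\begin{proof}
The ring $B$ is artinian and local with residue field $k$. By
adjunction, $\Hom_B(-,B^{\vee})\simeq\Hom_A(-,E)$. So $B^{\vee}$ is an
injective $B$-module with simple socle, and hence is the injective
hull of $k$.

Let $\rho:B\rightarrow C^{\vee}$ be the $A$-linear projection, and
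consider the $B$-linear map
\[
  \alpha:B\otimes_A C\longrightarrow B^{\vee},\qquad
  \alpha(z\otimes c)(z')=\rho(zz')(c).
\]
As a map of $A$-modules, $\alpha$ is the direct sum of the biduality
map $C\rightarrow C^{\vee\vee}$ and the evaluation map
$C^{\vee}\otimes_A C\rightarrow E=A^{\vee}$. The first is bijective.
The Matlis dual of the second is
\[
  A\cong E^{\vee}\longrightarrow(C^{\vee}\otimes_A C)^{\vee}
  \stackrel{\rm(a)}{\cong}\Hom_A(C,C^{\vee\vee})
  \stackrel{\rm(b)}{\cong}\Hom_A(C,C),
\]
with (a) given by adjunction and (b) by biduality. This composite is
the homothety, which is bijective since $C$ is closed. Hence $\alpha$
is bijective.
\end{proof}

\begin{Lemma}
\label{lem:Betti}
In the situation of lemma \ref{lem:hull}, we have
$\mu^i(B)=\beta_i^A(C)$ for $i=0,1$, and $B\otimes_A-$ takes a minimal
presentation of $C$ to a minimal presentation of $B\otimes_A C$.
\end{Lemma}

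\begin{proof}
Base change takes presentations to presentations, so it cannot
increase $\beta_0$ or $\beta_1$. Applying this to the homomorphisms
$A\rightarrow B\rightarrow A$, whose composite is the identity, gives
\[
  \beta_i^A(C)\geqslant\beta_i^B(B\otimes_A C)\geqslant\beta_i^A(C)
\]
for $i=0,1$. The middle term is $\mu^i(B)$ by lemma \ref{lem:hull}.
\end{proof}

\section{Bounds on the lengths of two filtrations}
\label{sec:lengths}

\begin{Setup}
\label{set:filtration}
In this section, $A$ is artinian and not Gorenstein. We set
$L=\ell(A)$, $a=\mu^0(A)$, and $b=\mu^1(A)$, and fix a minimal
presentation
\begin{equation}
\label{equ:presentation}
  A^{\oplus b}\stackrel{\varphi}{\longrightarrow}A^{\oplus a}
  \longrightarrow E\rightarrow 0.
\end{equation}
Let $J$ be an ideal which contains the entries of $\varphi$ and has
$J^n=0$. For $0\leqslant j\leqslant n$, define
\[
  I_j=\{\,s\in A\mid sE\subseteq J^jE\,\},\qquad
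  x_j=\ell(A/I_j),\qquad y_j=\ell(E/J^jE).
\]
For $1\leqslant j\leqslant n$, define
\begin{align*}
  p_j&=y_j-ax_j+bx_{j-1},\\
  q_j&=(L-x_{j-1})-a(L-y_{j-1})+b(L-y_j).
\end{align*}
\end{Setup}

The first lemma is well known.

\begin{Lemma}
\label{lem:weak}
We have $b\geqslant a\geqslant 2$.
\end{Lemma}

\begin{proof}
Since $A$ is not Gorenstein, $a\geqslant 2$ and $b\geqslant 1$. The
map $\varphi$ kills the socle of $A^{\oplus b}$, so it is not
injective. Hence $L=\ell(E)>(a-b)L$, that is, $a-b<1$.
\end{proof}

\begin{Lemma}
\label{lem:ideals}
The ideals $I_j$ have the following properties.
\begin{enumerate}
\item $A=I_0\supseteq I_1\supseteq\cdots\supseteq I_n=0$, and
      $JI_{j-1}\subseteq I_j$.
\item $J^j\subseteq I_j$ and $I_jE=J^jE$.
\item $\Hom_A(E,J^jE)\cong I_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (1) and (2) follow from the definition and the faithfulness of
$E$. For (3), each endomorphism of $E$ is multiplication by a unique
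$s$ in $A$, and its image lies in $J^jE$ precisely when $s$ is in
$I_j$.
\end{proof}

\begin{Lemma}
\label{lem:pq}
Let $1\leqslant j\leqslant n$.
\begin{enumerate}
\item The matrix $\varphi$ induces a map
      $(A/I_{j-1})^{\oplus b}\rightarrow(A/I_j)^{\oplus a}$ whose
      kernel has length $p_j$.
\item The transpose of $\varphi$ induces a map
      $(J^{j-1}E)^{\oplus a}\rightarrow(J^jE)^{\oplus b}$ whose
      cokernel has length $q_j$.
\end{enumerate}
In particular, $p_j\geqslant 0$ and $q_j\geqslant 0$.
\end{Lemma}

\begin{proof}
(1) The map is well defined by lemma \ref{lem:ideals}(1). Its cokernel
is $E/I_jE$, which equals $E/J^jE$ by lemma \ref{lem:ideals}(2). So
its kernel has length $bx_{j-1}-ax_j+y_j=p_j$.

\medskip\noindent
(2) Apply $\Hom_A(-,J^{j-1}E)$ to \eqref{equ:presentation}. By lemma
\ref{lem:ideals}(3), this gives an exact sequence
\[
  0\rightarrow I_{j-1}\longrightarrow(J^{j-1}E)^{\oplus a}
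  \longrightarrow(J^{j-1}E)^{\oplus b}.
\]
The last map has entries in $J$, so its image lies in
$(J^jE)^{\oplus b}$. This module has length $b(L-y_j)$, while the
image has length $a(L-y_{j-1})-(L-x_{j-1})$. The difference is $q_j$.
\end{proof}

\begin{Lemma}
\label{lem:powers}
If $p_1=\cdots=p_n=0$, then $I_j=J^j$ for $0\leqslant j\leqslant n$.
\end{Lemma}

\begin{proof}
This is clear for $j=0$. Suppose $I_{j-1}=J^{j-1}$ and let $z$ be in
$I_j^{\oplus a}$. The image of $z$ in $E$ lies in $J^jE$, so
$z=z'+\varphi(w)$ with $z'$ in $(J^j)^{\oplus a}$. Hence $\varphi(w)$
is in $I_j^{\oplus a}$. Since $p_j=0$, lemma \ref{lem:pq}(1) shows
that $w$ is in $I_{j-1}^{\oplus b}=(J^{j-1})^{\oplus b}$. So
$\varphi(w)$ lies in $(J^j)^{\oplus a}$, and so does $z$.
\end{proof}

\begin{Proposition}
\label{pro:identity}
Set $x_{-1}=p_0=0$, and let $\tau$ and $u_i$ be as in definition
\ref{def:u}. For $1\leqslant j\leqslant n$ we have
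\begin{equation}
\label{equ:recursion}
  ab(x_j-\tau x_{j-1}+x_{j-2})=(b-a+1)L-q_j-bp_j+ap_{j-1}.
\end{equation}
Consequently,
\begin{multline}
\label{equ:identity}
  L\Big((b-a+1)\sum_{i=0}^{n-1}u_i-ab\Big)\\
  =\sum_{j=1}^{n}u_{n-j}\,q_j
   +\sum_{j=1}^{n}(bu_{n-j}-au_{n-j-1})\,p_j.
\end{multline}
\end{Proposition}

\begin{proof}
The definition of $q_j$ can be written
\[
  by_j-ay_{j-1}+x_{j-1}=(b-a+1)L-q_j.
\]
The equation $y_j=ax_j-bx_{j-1}+p_j$ holds for
$0\leqslant j\leqslant n$, since $x_0=y_0=0$. Substituting it for
$y_j$ and $y_{j-1}$ turns the left hand side into
\[
  abx_j-(a^2+b^2-1)x_{j-1}+abx_{j-2}+bp_j-ap_{j-1},
\]
and \eqref{equ:recursion} follows.

Now multiply \eqref{equ:recursion} by $u_{n-j}$ and sum over
$1\leqslant j\leqslant n$. On the left, $x_{-1}=x_0=0$, and for
$1\leqslant i\leqslant n-1$ the coefficient of $x_i$ is
\[
  ab(u_{n-i}-\tau u_{n-i-1}+u_{n-i-2})=0.
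\]
What remains is $abx_n=abL$. On the right, the coefficient of $p_j$ is
$-bu_{n-j}+au_{n-j-1}$; this includes $j=n$ because $u_{-1}=0$.
Rearranging gives \eqref{equ:identity}.
\end{proof}

\begin{Proposition}
\label{pro:bounds}
\leavevmode
\begin{enumerate}
\item If \eqref{equ:sine} holds, then $b>a$.
\item If $b>a$, then \eqref{equ:main} holds, with equality if and only
      if $p_j=q_j=0$ for $1\leqslant j\leqslant n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) If not, then $b=a$ by lemma \ref{lem:weak}. By lemma
\ref{lem:numbers}(2), the left hand side of \eqref{equ:identity} is
negative, while the coefficients of the $p_j$ and $q_j$ on the right
are positive. This contradicts lemma \ref{lem:pq}.

\medskip\noindent
(2) By lemma \ref{lem:numbers}(1), the coefficients of the $p_j$ and
$q_j$ in \eqref{equ:identity} are positive. Both claims now follow
from lemma \ref{lem:pq}.
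\end{proof}

\section{Properties of the first two Bass numbers}
\label{sec:Bass}

\begin{Theorem}
\label{thm:main}
Let $A$ be Cohen-Macaulay of dimension $d$ and not Gorenstein. Set
$a=\mu^d(A)$ and $b=\mu^{d+1}(A)$, and let $\mathbf{s}$ be a system of
parameters with $\m^n\subseteq(\mathbf{s})$.
\begin{enumerate}
\item If $2a\sin(\pi/(4n+2))>1$, and in particular if
      $n\leqslant\pi a/2-1$, then $b>a$.
\item If $b>a$, then
      \[
        (b-a+1)\sum_{i=0}^{n-1}
        U_i\left(\frac{a^2+b^2-1}{2ab}\right)\geqslant ab.
      \]
\item We have $b>a$ with equality in {\rm(2)} if and only if either
      $n=2$, or $A/(\mathbf{s})\cong Q/\n^n$ for a regular local ring
      $(Q,\n)$ of dimension two.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $\mathbf{s}$ is a regular sequence,
$\mu^{d+i}(A)=\mu^i(A/(\mathbf{s}))$ by \cite[lem.\ 3.1.16]{BH}. So we
may assume that $A$ is artinian with $\m^n=0$, and use setup
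\ref{set:filtration} with $J=\m$. Note that $n\geqslant 2$, as $A$ is
not a field.

\medskip\noindent
(1) and (2) These follow from proposition \ref{pro:bounds} and lemma
\ref{lem:numbers}(3).

\medskip\noindent
(3) Suppose that $b>a$, that equality holds, and that $n\geqslant 3$.
By proposition \ref{pro:bounds}(2), all $p_j$ and $q_j$ vanish. Lemma
\ref{lem:powers} then gives $x_j=\ell(A/\m^j)$. By
\eqref{equ:recursion}, the number $x_j-\tau x_{j-1}+x_{j-2}$ is the
same for all $1\leqslant j\leqslant n$. So the differences
$h_j=x_{j+1}-x_j$ satisfy
\[
  h_{-1}=0,\qquad h_0=1,\qquad h_j=\tau h_{j-1}-h_{j-2}
  \quad\mbox{for }1\leqslant j\leqslant n-1.
\]
Hence $\dim_k\m^j/\m^{j+1}=u_j$ for $0\leqslant j\leqslant n-1$. In
particular, $A$ has embedding dimension $\tau$, and since $A$ is
commutative,
\[
  \tau^2-1=\dim_k\m^2/\m^3\leqslant\frac{\tau(\tau+1)}{2}.
\]
This means $\tau\leqslant 2$, so $\tau=2$ by lemma
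\ref{lem:numbers}(1), and $u_j=j+1$. By Cohen's structure theorem, $A$
is a quotient of $Q/\n^n$ for a regular local ring $(Q,\n)$ of
dimension two. Both rings have length $1+2+\cdots+n$, so
$A\cong Q/\n^n$.

Conversely, let $n=2$. Then $\m$ is the socle, so $L=a+1$. The first
syzygy of $E$ is a $k$-vector space of dimension $(a-1)L$, so
$b=a^2-1>a$. Hence $\tau=a$, and
\[
  (b-a+1)(u_0+u_1)=(a^2-a)(1+a)=ab.
\]
Finally, let $A=Q/\n^n$. The socle is $\n^{n-1}/\n^n$, so $a=n$. A
non-Gorenstein Cohen-Macaulay ring of codimension two has $b=a+1$ by
\cite[proof of prop.\ 2.7]{JL}. So $u_i=i+1$, and both sides of the
inequality equal $n(n+1)$.
\end{proof}

\begin{Corollary}
In the situation of theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item If $n<a$, then $b\geqslant a+2$.
\item If $n=a$, then $b\geqslant a+1$, with equality if and only if
      $A/(\mathbf{s})\cong Q/\n^a$ for a regular local ring $(Q,\n)$
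      of dimension two.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $n\leqslant a$. If $a=2$, then $n=2$ and \eqref{equ:sine} reads
$4\sin(\pi/10)>1$, which is true. If $a\geqslant 3$, then
$n\leqslant\pi a/2-1$. In both cases $b>a$. If $b=a+1$, then theorem
\ref{thm:main}(2) reads $n(n+1)\geqslant a(a+1)$, so $n=a$ and
equality holds there. Now apply theorem \ref{thm:main}(3), noting that
a ring of type two with radical square zero has the form $Q/\n^2$. The
converse was seen in the proof of the theorem.
\end{proof}

Kimura \cite[thm.\ 7.1]{Ki} proves $b>a$ for a non-Gorenstein
Cohen-Macaulay ring with a canonical module, provided that all
localizations at minimal primes are Gorenstein. The next result covers
rings where one of them has large type instead.

\begin{Corollary}
Let $A$ be Cohen-Macaulay of dimension $d$ with a canonical module
$\omega$. Suppose that there is a minimal prime $\p$ with
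$\p^nA_{\p}=0$, such that the type $a'$ of $A_{\p}$ satisfies
$2a'\sin(\pi/(4n+2))>1$. Then $\mu^{d+1}(A)>\mu^d(A)$.
\end{Corollary}

\begin{proof}
The hypothesis forces $a'\geqslant 2$, so theorem \ref{thm:main} shows
that $b'=\mu^1(A_{\p})$ exceeds $a'$. The module $\omega$ has a
presentation with $a=\mu^d(A)$ generators and $b=\mu^{d+1}(A)$
relations, and $\omega_{\p}$ is the canonical module of $A_{\p}$. The
kernel of $A_{\p}^{\oplus a}\rightarrow\omega_{\p}$ is the direct sum
of the minimal first syzygy of $\omega_{\p}$ and a free module of rank
$a-a'$. Hence $b\geqslant b'+a-a'>a$.
\end{proof}

\begin{Theorem}
\label{thm:closed}
Let $A$ be artinian and let $C$ be a closed $A$-module which is not
free. Set $a=\beta_0^A(C)$ and $b=\beta_1^A(C)$. Let $J$ be the ideal
generated by the entries of a minimal presentation matrix of $C$, and
suppose $J^n=0$. Then $b\geqslant a\geqslant 2$, and the following
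hold.
\begin{enumerate}
\item If \eqref{equ:sine} holds, then $b>a$.
\item If $b>a$, then \eqref{equ:main} holds.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $B=A\ltimes C^{\vee}$. By lemma \ref{lem:Betti}, we have
$\mu^0(B)=a$ and $\mu^1(B)=b\geqslant 1$, so $B$ is not Gorenstein. By
lemmas \ref{lem:hull} and \ref{lem:Betti}, the injective hull of the
residue field of $B$ has a minimal presentation with entries in $JB$,
and $(JB)^n=0$. So lemma \ref{lem:weak} and proposition
\ref{pro:bounds} apply to $B$ and $JB$.
\end{proof}

\begin{Remark}
For types $3$, $4$, $5$, $7$, and $10$, condition \eqref{equ:sine}
holds up to $n=4$, $5$, $7$, $10$, and $15$, respectively. A
counterexample to \cite[question 2.6]{JL} would have $b=a$, and each
of its artinian reductions would have Loewy length greater than
$\pi a/2-1$.

By lemma \ref{lem:Betti}, and since $E$ is closed, a counterexample
exists if and only if some artinian local ring has a closed module
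which is minimally presented by a non-empty square matrix. We do not
know if there is such a module.
\end{Remark}

\end{document}
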